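\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{Hconjecture}{Huppert's Conjecture}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\Alt}{\mathrm{A}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}

\begin{document}

\title[Huppert's Conjecture]{A short proof of Huppert's Conjecture\\ for alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{character degrees, alternating groups, Huppert's Conjecture}
\subjclass[2020]{Primary 20C15; Secondary 20C30, 20D06}

\begin{abstract}
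Bessenrodt, Tong-Viet and Zhang showed that a finite group with the same set of irreducible character degrees as $\Alt_n$, $n\ge5$, is the direct product of $\Alt_n$ and an abelian group. We give a shorter proof. Decomposing the endomorphism algebra of a representation of degree $n-1$ leads directly to an almost simple quotient, and an orbit count controls the kernel.
\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$, let $\Irr(G)$ be its set of irreducible complex characters and put
\[\cd(G)=\{\chi(1)\mid\chi\in\Irr(G)\}.\]
This set does not change when $G$ is multiplied by an abelian direct factor. Huppert \cite{Hup} suggested that for simple groups this is the only ambiguity.

\begin{Hconjecture}
If $H$ is a finite nonabelian simple group and $G$ is a finite group with $\cd(G)=\cd(H)$, then $G$ is the direct product of a copy of $H$ and an abelian group.
\end{Hconjecture}

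Wang and Zheng have recently announced a counterexample (see \cite[Section~3]{BY}). For alternating groups, however, the statement is a theorem of Bessenrodt, Tong-Viet and Zhang \cite{BTZ}. Our purpose is to give a simpler proof of it.

\begin{theorem}\label{th:main}
If $n\ge5$ and $G$ is a finite group with $\cd(G)=\cd(\Alt_n)$, then $G\cong\Alt_n\times A$ for an abelian group $A$.
\end{theorem}

For $n\ge14$ the argument has four steps.

\smallskip
{\bf Step 1:} No metabelian quotient of $G$ has degree set $\{1,n-1\}$.

\smallskip
{\bf Step 2:} Some quotient of $G$ is $\Alt_n$ or $\Sym_n$.

\smallskip
{\bf Step 3:} An extension of a noncentral abelian normal subgroup by $\Alt_n$ has a degree larger than every degree of $\Alt_n$.

\smallskip
{\bf Step 4:} If $G/K\cong\Alt_n$, then $K$ is an abelian direct factor of $G$.

\begin{remarks}
We compare these steps with earlier work. The numbering of \cite{BTZ} is that of its first arXiv version.

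(1) Two special cases of the theorem are quoted here, exactly as they are in \cite{BTZ}, and we do not simplify their proofs. One is the range $n\le13$, due to Huppert for $n\le11$ and to Nguyen, Tong-Viet and Wakefield for $n=12,13$; see \cite{NTW}. The other is Debaene's theorem \cite{Deb}, which rules out the symmetric group. We also still use the classification of finite simple groups. No result proved in \cite{BTZ} is assumed.

(2) Step 1 uses Huppert's standard analysis of minimal nonabelian quotients. It is a small part of the nonsolvability proof in \cite[Section~4]{BTZ}, which follows a Frobenius quotient through characters of five further degrees. A symplectic form shortens this analysis. In the generic case we need the six smallest nonlinear degrees of $\Alt_n$ instead of twelve, and tables are needed only for $n\le21$ instead of $n\le42$.

(3) Step 2 is the main simplification. If $V$ is an irreducible module of dimension $n-1$, only four numbers are available as dimensions of constituents of $\End(V)$. Counting dimensions then produces an almost simple quotient with smallest nonlinear degree $n-1$, and such a group is easy to recognize. This replaces the rest of the nonsolvability proof and the study of arbitrary chief factors $S^k$ in \cite[Section~5]{BTZ}. Invariant subspaces of $\End(V)$ are a familiar tool in work on Larsen's conjecture; see \cite{GTLarsen}. Our treatment of groups of Lie type follows Tong-Viet \cite{TV}.

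(4) In \cite[Section~6]{BTZ}, Step 3 rests on the work of Guralnick and Tiep on the noncoprime $k(GV)$ problem \cite{GTkGV} for $n\ge17$, and on a long descent through maximal subgroups for $n=14,15,16$. We apply the counting idea of \cite[Lemma~6.1]{BTZ} to a single orbit. Two general facts about permutation groups then suffice for all $n\ge14$.

(5) The way the double cover of $\Alt_n$ is excluded in Step 4 is taken from \cite[Section~7]{BTZ}.
\end{remarks}

Section~\ref{sec:prelim} states the general results that we quote, and Section~\ref{sec:degrees} contains what we need about $\cd(\Alt_n)$. Steps 1 to 4 occupy Sections~\ref{sec:solvable} to~\ref{sec:proof}, in that order.

\section{Preliminaries}\label{sec:prelim}

All groups are finite. We write $b(G)$ for the largest element of $\cd(G)$ and $k(G)$ for the class number of $G$. If $N\unlhd G$ and $\theta\in\Irr(N)$, then $\Irr(G|\theta)$ consists of the irreducible characters of $G$ over $\theta$. Basic Clifford theory \cite[Chapters 6 and 11]{Isaacs} is used freely. In particular, if $\psi\in\Irr(G|\theta)$, then $\psi(1)/\theta(1)$ divides $|G:N|$. If $\psi_N$ is irreducible, then so is $\psi\gamma$ for each $\gamma\in\Irr(G/N)$, by Gallagher's Theorem. We also use the bound $|\Irr(G|\theta)|\le k(T/N)$, where $T$ is the inertia group of $\theta$ \cite{Gal}.

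\begin{lemma}[{\cite[12.3, 12.4 and 6.18]{Isaacs}}]\label{lem:minimal}
Let $G/K$ be a nonabelian solvable group whose proper quotients are all abelian. Then $\cd(G/K)=\{1,d\}$ for some $d$. Either $G/K$ has prime power order, or it is a Frobenius group whose complement is cyclic of order $d$ and whose kernel $N/K$ is a chief factor of $G$, of order $p^a$ say. In the second case the following hold for $\phi\in\Irr(N)$.
\begin{enumerate}
\item[(a)] If $p\nmid\phi(1)$, then $d\phi(1)\in\cd(G)$.
\item[(b)] If $\phi$ is $G$-invariant, then $\phi_K$ is irreducible, or is a sum of $p^a$ conjugate irreducible characters, or equals $p^{a/2}\theta$ for some $\theta\in\Irr(K)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:extend}
\leavevmode
\begin{enumerate}
\item[(a)] \emph{(\cite[Theorems 2--4 and Lemma 5]{BCLP}.)} A nonabelian minimal normal subgroup of a group $G$ has a nonlinear irreducible character that extends to $G$.
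\item[(b)] \emph{(See \cite[Theorem 4 and its context]{BCLP} and \cite[Lemma 2.4]{TV}.)} Let $S$ be a simple group of Lie type in characteristic $p$, other than the Tits group. Its Steinberg character, of degree $|S|_p$, extends to $\Aut(S)$. Unless $S=\PSL_2(q)$, so does some nonlinear irreducible character of smaller degree.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:perm}
Let $n\ge10$ and $H\le\Alt_n$.
\begin{enumerate}
\item[(a)] \emph{(Mar\'oti \cite{Mar}.)} We have $k(H)\le3^{(n-1)/2}$.
\item[(b)] \emph{(Jordan, Liebeck; \cite[Theorem 5.2A]{DM}.)} Suppose that $|\Alt_n:H|<\binom nr$, where $1\le r\le n/2$. Then either $H$ lies between the pointwise and the setwise stabilizer in $\Alt_n$ of a set of fewer than $r$ points, or $n$ is even and $|\Alt_n:H|=\frac12\binom n{n/2}$.
\end{enumerate}
\end{lemma}

\section{Character degrees of the alternating groups}\label{sec:degrees}

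Until the final proof of Theorem~\ref{th:main}, we assume that $n\ge14$. Put
\begin{gather*}
d=n-1,\qquad d_2=\frac{n(n-3)}2=\binom d2-1,\qquad d_3=\binom d2,\\
d_4=\frac{n(n-1)(n-5)}6,\qquad d_5=\binom d3,\qquad d_6=\frac{n(n-2)(n-4)}3.
\end{gather*}

\begin{lemma}\label{lem:quoted}
\leavevmode
\begin{enumerate}
\item[(a)] \emph{(\cite[Theorem 5.1]{BBOO}.)} If a prime power $q>1$ lies in $\cd(\Alt_n)$, then $q=d$.
\item[(b)] \emph{(\cite[Theorem 1.1 and the sentence following it]{Deb}.)} We have $\cd(\Sym_n)\not\subseteq\cd(\Alt_n)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:list}
The degrees of $\Alt_n$ not exceeding $d^2$ are $1,d,d_2,d_3$. For $n\ge15$, the degrees not exceeding $dd_3$ are $1,d,d_2,\dots,d_6$, together with the following additional ones:
\[
\begin{array}{c|c|c|c}
n=15&n=16&n=17&n=18\\ \hline
910,\ 1001&1260,\ 1365,\ 1430&1700,\ 1820&2244
\end{array}
\]
\end{lemma}

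\begin{proof}
For $n\ge22$, Rasala \cite[Result 3]{Ras} determines the eleven smallest nonlinear degrees of $\Sym_n$ (the list is reproduced in \cite[Lemma 2.1]{TV}). None of them comes from a self-conjugate partition. The first six are $d,d_2,\dots,d_6$, and $d_3<d^2<d_4$. The seventh is $n(n-1)(n-2)(n-7)/24>dd_3$. The eleventh is $n(n-2)(n-3)(n-5)/8>2dd_3$, so the characters that split on $\Alt_n$ contribute no degree in our range.

For $14\le n\le21$ the assertion is a finite check with the hook length formula, or with the tables in \cite{GAP}. The additional degrees come from the partitions $(n-4,4)$, $(n-4,1^4)$ and $(8,8)$.
\end{proof}

\begin{lemma}\label{lem:exclude}
\leavevmode
\begin{enumerate}
\item[(a)] If $d$ is odd, there is $f\in\cd(\Alt_n)$, coprime to $d$, such that $df\notin\cd(\Alt_n)$ and no prime power $q>1$ dividing $f$ satisfies $q\equiv\pm1\pmod d$.
\item[(b)] If $d$ is even, then $\cd(\Alt_n)$ contains neither $dd_2$, nor $dd_2/2$, nor any $ud_3$ with $u>1$ dividing $d$.
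\end{enumerate}
\end{lemma}

\begin{proof}
For $n=14$ take $f=8085=3\cdot5\cdot7^2\cdot11$, the degree for the partition $(8,2,1^4)$. It has the required properties, since $13f>69498=b(\Alt_{14})$.

Let $n\ge15$. We have $d_5<dd_2/2<d_6<dd_2<dd_3$, and for $n=15,16,17,18$ the value of $dd_2$ is $1260$, $1560$, $1904$, $2295$, respectively. By Lemma~\ref{lem:list}, neither $dd_2$ nor $dd_2/2$ is a degree.

(a) Take $f=d_2$, so that $f\equiv-1\pmod d$. Suppose that a prime power $q>1$ divides $f$ and $q\equiv\pm1\pmod d$. Then $f/q\equiv\mp1\pmod d$. Since $f<(d-1)^2$, this forces $f=q$. But $f$ is the product of $n/2$ and $n-3$, which exceed $3$ and have greatest common divisor $1$ or $3$. So $f$ is not a prime power.

(b) It remains to compare $ud_3\le dd_3$ with Lemma~\ref{lem:list}. The equations $ud_3=d_4$ and $ud_3=d_6$ read $3u(n-2)=n(n-5)$ and $3u(n-1)=2n(n-4)$. They would make $n-2$ or $n-1$ a divisor of $6$. If $ud_3=d_5$, then $3u=d-2$, so $u\mid2$ and $d\le8$. Finally, the additional degrees for $n=15$ are $10d_3$ and $11d_3$, and those for $n=17$ are not multiples of $d_3$.
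\end{proof}

\section{Solvable quotients}\label{sec:solvable}

\begin{theorem}\label{th:metabelian}
If $\cd(G)=\cd(\Alt_n)$, then no metabelian quotient of $G$ has degree set $\{1,d\}$.
\end{theorem}

\begin{proof}
Otherwise there is a quotient $G/K$ as in Lemma~\ref{lem:minimal} with $\cd(G/K)=\{1,d\}$. By Gallagher's Theorem,
\begin{equation}\label{eq:gallagher}
d\psi(1)\in\cd(G)\quad\text{whenever $\psi\in\Irr(G)$ and $\psi_K$ is irreducible.}
\end{equation}

Suppose that $G/K$ is a $p$-group, so that $d$ is a power of $p$. Choose $\psi\in\Irr(G)$ of degree $f$ as in Lemma~\ref{lem:exclude}(a) if $p$ is odd, and of degree $d_2$ if $p=2$. Then $p\nmid\psi(1)$, so $\psi_K$ is irreducible, and \eqref{eq:gallagher} contradicts Lemma~\ref{lem:exclude}.

Thus $G/K$ is a Frobenius group with kernel $N/K$ of order $p^a$. As the cyclic group $G/N$ of order $d$ acts faithfully and irreducibly on $N/K$, the integer $a$ is the order of $p$ modulo $d$.

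\smallskip
{\bf Case 1:} $d$ is even. Since $d_2$ and $d_3$ are coprime, one of them is the degree of a character $\psi\in\Irr(G)$ with $p\nmid\psi(1)$. An irreducible constituent of $\psi_N$ has degree $\psi(1)/t$, where $t$ divides both $d$ and $\psi(1)$. Lemma~\ref{lem:minimal}(a) gives $d\psi(1)/t\in\cd(G)$. If $\psi(1)=d_2$, then $t\le2$, because $2d_2\equiv-2\pmod d$. If $\psi(1)=d_3$, then $t<d$, because $d\nmid d_3$. Both possibilities contradict Lemma~\ref{lem:exclude}(b).

\smallskip
{\bf Case 2:} $d$ is odd. Let $\psi\in\Irr(G)$ have the degree $f$ of Lemma~\ref{lem:exclude}(a). Then $\phi=\psi_N$ is irreducible and $G$-invariant. By \eqref{eq:gallagher}, $\phi_K$ is reducible. Also $p^a\nmid f$, since $p^a\equiv1\pmod d$. So Lemma~\ref{lem:minimal}(b) leaves only $\phi_K=p^{a/2}\theta$.

In this situation $N/K$ carries a nondegenerate $G$-invariant alternating form. Indeed, after replacing $(G,K,\theta)$ by an isomorphic character triple \cite[Theorem 11.28]{Isaacs}, we may take $K$ central and $\theta$ faithful and linear. The form $(xK,yK)\mapsto\theta([x,y])$ is nontrivial because $\phi$ is nonlinear, and its radical is trivial because $N/K$ is a chief factor.

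A generator of $G/N$ has eigenvalues $\zeta^{p^i}$, $0\le i<a$, on $N/K$, where $\zeta$ has order $d$. As it preserves the form, $\zeta^{-1}$ is one of these. Hence $p^i\equiv-1\pmod d$ for some $i<a$, and necessarily $i=a/2$. But $p^{a/2}$ divides $f$, contrary to the choice of $f$.
\end{proof}

\section{A nonabelian composition factor}\label{sec:factor}

Throughout this section $\cd(G)=\cd(\Alt_n)$. Let $\chi\in\Irr(G)$ have degree $d$, let $V$ be a module affording it, and let $G$ act on $E=\End(V)$ by conjugation. By Lemma~\ref{lem:list},
\begin{equation}\label{eq:four}
\text{every irreducible constituent of $E$ has dimension $1$, $d$, $d_2$ or $d_3$.}
\end{equation}

For $N\unlhd G$, write $\chi_N=e(\theta_1+\dots+\theta_t)$ with distinct $\theta_i\in\Irr(N)$ of degree $m$, so that $d=etm$. Let $E_N$ be the subalgebra of $E$ spanned by the image of $N$, let $C_N$ be its centralizer in $E$, and put $Z_N=E_N\cap C_N$. These are $G$-submodules of $E$ containing the scalars, and
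\[\dim E_N=tm^2,\qquad \dim C_N=te^2,\qquad \dim Z_N=t.\]

\begin{lemma}\label{lem:normal}
\leavevmode
\begin{enumerate}
\item[(a)] The scalars are the only one-dimensional constituent of $E$.
\item[(b)] Every normal subgroup of $G$ acts on $V$ either irreducibly or by scalars.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $N=G'$. The one-dimensional constituents of $E$ add up to $C_N$, so we must show that $et=1$. Suppose not. The module $E_N/Z_N$ has no one-dimensional constituent, and its dimension is
\[t(m^2-1)=\frac{d^2}{e^2t}-t.\]
If it has a constituent of dimension $d_2$ or $d_3$, then $e=1$ and $t=2$, since $d_2>d^2/3$. A complement to this constituent then has dimension $d/2-1$ or $d/2-2$, which \eqref{eq:four} does not allow. So all constituents have dimension $d$. Therefore $d=etm$ divides $t(m^2-1)$, and $m=1$.

It follows that $X=G/\Ker\chi$ is metabelian. Let $B$ be a maximal abelian subgroup of $X$ containing $X'$. As $X/B$ is abelian, an element fixing one irreducible constituent of $\chi_B$ fixes all of them. It then centralizes $B$, and so lies in $B$. Hence $\chi$ is induced from $B$, and $|X:B|=d$. Thus $b(X)\le d$ and $\cd(X)=\{1,d\}$, contrary to Theorem~\ref{th:metabelian}.

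(b) By (a) and \eqref{eq:four}, a submodule of $E$ properly containing the scalars has dimension greater than $d$. Applied to $Z_N$, this gives $t=1$. Now $\dim E_N\cdot\dim C_N=d^2$, so one of $E_N$ and $C_N$ consists of scalars.
\end{proof}

\begin{lemma}\label{lem:almostsimple}
Among the irreducible characters of degree $d$, choose $\chi$ with maximal kernel. Then $X=G/\Ker\chi$ is almost simple, and its socle is irreducible on $V$.
\end{lemma}

\begin{proof}
Since $2d_3<d^2-1<3d_2$, Lemma~\ref{lem:normal}(a) and \eqref{eq:four} show that $E$ has an irreducible constituent of dimension $d$. Elements acting on $V$ as scalars act trivially on it. By the choice of $\chi$, no nonidentity element of $X$ acts as a scalar.

Let $N$ be a minimal normal subgroup of $X$. It is irreducible on $V$ by Lemma~\ref{lem:normal}(b), so its centralizer in $X$ is trivial. Thus $N=S_1\times\dots\times S_k$ with conjugate nonabelian simple factors $S_i$. Accordingly $V=V_1\otimes\dots\otimes V_k$ as an $N$-module, where the $V_i$ have a common dimension $m\ge2$, and $d=m^k$.

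Let $U_i$ consist of the elements of trace zero in the span of $S_i$. Then $U_1\oplus\dots\oplus U_k$ is a submodule of $E$ of dimension $k(m^2-1)$, and it has no one-dimensional constituent. If $k\ge2$, then
\[k(m^2-1)<2m^k=2d<d_2,\]
so \eqref{eq:four} gives $k(m^2-1)=m^k$. This is impossible, as $m^2-1>1$ is coprime to $m$. Hence $k=1$.
\end{proof}

\begin{theorem}\label{th:quotient}
The group $X$ of Lemma~\ref{lem:almostsimple} is $\Alt_n$ or $\Sym_n$.
\end{theorem}

\begin{proof}
Let $S$ be the socle of $X$. We know that $d\in\cd(S)$, that $d$ is the smallest nonlinear degree of $X$, and that $X$ has no degree strictly between $d$ and $d^2$ except possibly $d_2$ and $d_3$. We apply the classification of finite simple groups.

\smallskip
{\bf Case 1:} $S=\Alt_m$. As $d\ge13$, we have $m\ge7$. So $X$ is $\Alt_m$ or $\Sym_m$, and its smallest nonlinear degree is $m-1$. Hence $m=n$.

\smallskip
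{\bf Case 2:} $S$ is sporadic or the Tits group. The three smallest nonlinear degrees of $X$ are given in \cite{Atlas} and collected in \cite[Table 1]{TV}. With $d$ the first of them, the second is less than $d_2=\binom d2-1$ unless $S$ is $\mathrm{McL}$, $\mathrm{Co}_2$ or $\mathrm{Co}_3$. In these cases the three degrees are $22,231,252$ or $23,253,275$, and the third lies strictly between $d_3$ and $d^2$. So this case does not occur.

\smallskip
{\bf Case 3:} $S$ is any other simple group, of Lie type in characteristic $p$. Lemmas \ref{lem:extend}(b) and \ref{lem:quoted}(a) give $|S|_p=d$. Since $X$ has no smaller nonlinear degree, Lemma~\ref{lem:extend}(b) also gives $S=\PSL_2(d)$. Now $d-1\in\cd(S)$ and $|\Out(S)|=\gcd(2,d-1)\log_pd\le(d-2)/2$. So $X$ has a degree that is a multiple of $d-1$ and at most $(d-1)(d-2)/2<d_2$. This degree is neither $1$ nor $d$, a contradiction.
\end{proof}

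\section{Extensions of abelian groups}\label{sec:extensions}

\begin{lemma}\label{lem:orbit}
If $\Alt_n$ acts nontrivially by automorphisms on a finite group $W$, then it has an orbit of length at least $3^{(n-1)/2}$.
\end{lemma}

\begin{proof}
Put $r=\lceil n/3\rceil$. We have $\binom nr\ge3^{(n-1)/2}$. This holds for $n=14,15,16$, and replacing $n$ by $n+3$ multiplies the left side by
\[\frac{(n+1)(n+2)(n+3)}{(r+1)(n-r+1)(n-r+2)}>\frac{27(n+1)}{4(n+5)}>3\sqrt3.\]
Similarly $\frac12\binom n{n/2}\ge3^{(n-1)/2}$ for even $n$. This holds for $n=14$, and each step multiplies the left side by $4(n+1)/(n+2)>3$.

Suppose that all orbits are shorter than $3^{(n-1)/2}$. By Lemma~\ref{lem:perm}(b), the stabilizer of each $w\in W$ lies between the pointwise and the setwise stabilizer of a set $\Delta(w)$ of fewer than $n/3$ points. This set is unique, being the complement of the longest orbit of the stabilizer.

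Choose $v\in W$ with $|\Delta(v)|$ maximal. The action is nontrivial, so $\Delta(v)\ne\emptyset$. Choose $w$ in the orbit of $v$ with $\Delta(w)\cap\Delta(v)=\emptyset$, and put $u=vw$. We claim that $\Delta(v)\subseteq\Delta(u)$. If not, take $x\in\Delta(v)\setminus\Delta(u)$. There are a point $y$ outside $\Delta(u)\cup\Delta(v)\cup\Delta(w)$ and a point $z$ outside $\Delta(u)\cup\Delta(w)\cup\{x,y\}$. The $3$-cycle $(x\,y\,z)$ fixes $u$ and $w$, hence $v$, but it does not stabilize $\Delta(v)$. This proves the claim. In the same way $\Delta(w)\subseteq\Delta(u)$. So $|\Delta(u)|\ge2|\Delta(v)|$, contrary to the choice of $v$.
\end{proof}

\begin{theorem}\label{th:large}
Let $M$ be a noncentral abelian normal subgroup of a group $L$ with $L/M\cong\Alt_n$. Then $b(L)>b(\Alt_n)$.
\end{theorem}

\begin{proof}
The action of $\Alt_n$ on the group $\Irr(M)$ is nontrivial. By Lemmas \ref{lem:orbit} and \ref{lem:perm}(a), some $\theta\in\Irr(M)$ has a stabilizer $H\le\Alt_n$ with
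\[|\Alt_n:H|\ge3^{(n-1)/2}\ge k(H)\ge|\Irr(L|\theta)|.\]
Each $\beta\in\Irr(L|\theta)$ occurs in $\theta^L$ with multiplicity $\beta(1)/|\Alt_n:H|$, and $\theta^L(1)=|\Alt_n|$. Therefore
\[|\Alt_n:H|\,|\Alt_n|=\sum_{\beta\in\Irr(L|\theta)}\beta(1)^2\le|\Alt_n:H|\,b(L)^2,\]
and so $b(L)^2\ge|\Alt_n|>b(\Alt_n)^2$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{theorem}\label{th:split}
Suppose that $\cd(G)\subseteq\cd(\Alt_n)$ and that $G/K\cong\Alt_n$ for some $K\unlhd G$. Then $K$ is abelian and $G\cong\Alt_n\times K$.
\end{theorem}

\begin{proof}
If a chief factor of $G$ inside $K$ were nonabelian, Lemma~\ref{lem:extend}(a) and Gallagher's Theorem would give a degree $s\,b(\Alt_n)$ of $G$ with $s>1$. Hence $K$ is solvable.

Let $L$ be the largest perfect subgroup of $G$ and put $M=L\cap K$. Then $G=LK$, so $G/M\cong\Alt_n\times K/M$. Since $b(G)\le b(\Alt_n)$, the group $K/M$ is abelian. It remains to show that $M=1$.

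Suppose not. The hypotheses pass to quotients by normal subgroups inside $M$, so we may assume that $M$ is a minimal normal subgroup of $G$. Then $M$ is abelian. As $b(L)\le b(G)\le b(\Alt_n)$, Theorem~\ref{th:large} shows that $M$ is central in $L$. The Schur multiplier of $\Alt_n$ has order $2$, so $|M|=2$ and $L$ is the double cover of $\Alt_n$.

From $[L,K]\le M$ we get $[L,K,L]=[K,L,L]=1$, and the Three Subgroups Lemma gives $[L,K]=1$. Thus $G$ is the central product of $L$ and $K$ over $M$. Since $K'\le M$, the group $K$ is nilpotent and its Sylow subgroups of odd order are abelian. So all degrees of $K$ are powers of $2$.

Choose $\kappa\in\Irr(K)$ over the nontrivial character of $M$. Let $\sigma\in\Irr(L)$ be a basic spin character; it is faithful, of degree $2^{\lfloor n/2\rfloor-1}$ (see \cite{HH}). Then $\sigma\times\kappa$ is an irreducible character of $G$ whose degree is a power of $2$ and is at least $2^{\lfloor n/2\rfloor-1}>n-1$. This contradicts Lemma~\ref{lem:quoted}(a).
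\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The cases $5\le n\le13$ are due to Huppert and to Nguyen, Tong-Viet and Wakefield; see \cite{NTW}. Let $n\ge14$. By Theorem~\ref{th:quotient}, some quotient $G/K$ is $\Alt_n$ or $\Sym_n$. Since $\cd(G/K)\subseteq\cd(\Alt_n)$, Lemma~\ref{lem:quoted}(b) excludes $\Sym_n$. Theorem~\ref{th:split} now shows that $G\cong\Alt_n\times K$ with $K$ abelian.
\end{proof}

\end{document}
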